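\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\minus}{\smallsetminus}
\newcommand{\gt}[1]{\mathsf{#1}}
\newcommand{\Z}{\mathbb{Z}}

\title{Clifford+CS circuits have a finite complete equational theory,
and Toffoli circuits do not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that finitely many equations suffice to transform any Clifford+CS
circuit into any other one with the same matrix, on any number of wires and
without ancillas. The same holds for Clifford+T circuits if a bounded number
of extra wires, in an arbitrary state, may be borrowed. We also prove that no
finite set of equations is complete for reversible Toffoli circuits, or for
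Toffoli+Hadamard circuits. For Toffoli circuits one borrowed wire removes the
obstruction.
\end{abstract}

\section{Introduction}

An equational theory for a gate set is a set of valid circuit identities, used
as rewriting rules. It is complete if any two circuits with the same matrix
can be rewritten into each other. Lafont \cite{Lafont} found finite complete
theories for several classes of boolean circuits. For reversible circuits he
found generators, and the relations were left open. Finite complete theories
are known for Clifford circuits \cite{Selinger} and CNOT-dihedral circuits
\cite{ACR}, which are not universal. For the standard universal gate sets they
are known on a fixed small number of wires: two for Clifford+T \cite{BS2}, and
three for Clifford+CS \cite{BS3} and for Toffoli+Hadamard \cite{ARW}.

We consider the problem of whether one finite theory can be complete on all
numbers of wires. The definitions are in section 2.

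\begin{thm} \label{MAIN} \hspace{-.07in}.

\noindent {\rm (1)} The Clifford+CS gate set has a finite complete equational
theory.

\noindent {\rm (2)} There is a constant $d$ such that the Clifford+T gate set
has a finite equational theory that is complete with $d$ borrowed wires.

\noindent {\rm (3)} The Toffoli gate set has no finite complete equational
theory, and neither does any set of real gates that contains it. The Toffoli
gate set has a finite equational theory that is complete with one borrowed
wire.
\end{thm}

\noindent Remarks on the theorem:

To our knowledge, (1) is the first finite complete theory for a universal
quantum gate set. In all three cases the theory consists of finite
presentations of the groups of circuits on at most $17$ wires. We have not
tried to lower this number, and we do not list the equations.

The complete rule sets for reversible circuits in \cite{IKY, FengLi} use gates
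with arbitrarily many controls. The finite one of Cockett and Comfort
\cite{TOF} uses initialized and post-selected ancillas. Part (3) answers
Lafont's problem negatively for the Toffoli gate set. More precisely, for
$n \ge 19$ the identities on at most $17$ wires present the double cover of
the alternating group of $\{0,1\}^n$, instead of the alternating group itself.

For quantum circuits with continuous parameters a complete theory was given in
\cite{CHMPV}. Cl\'ement, Delorme and Perdrix \cite{CDP} proved that such a
theory needs equations on unboundedly many wires, and in \cite{CDPV} this is
avoided by using initialized ancillas. Our obstruction in (3) is a discrete
relative of theirs. Cl\'ement \cite{Clement} has also given complete equations
for the real Clifford gates together with the controlled Hadamard gate. The
complete ZX-calculus for Clifford+T \cite{JPV} passes through diagrams that
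are not circuits.

We view circuits as in Birget's proof that the word problem of the
Brin-Thompson group is {\sf coNP}-complete \cite{Birget}. There, circuits are
words in a group, generated by finitely many gates and the permutations of bit
positions. A {\em commutation test} recognizes the elements that act trivially
when a bit is $0$: they commute with all elements that act only when the bit
is $0$, and this can be checked on a few generators. Our commutation test, which resembles this one, takes place in the
group presented by the identities of bounded width, for every wire at once.
It shows that the circuits whose matrix is the identity are central in that
group. What remains is a Schur multiplier.

Other borrowed ideas are Barrington's use of a commutator as an {\sc and}
\cite{Barrington}, the centrality of $K_2$ in the Steinberg group
\cite{Milnor}, the short presentations of Steinberg groups in \cite{KM}, and
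the frame complexes of homological stability \cite{Vogtmann, Collinet}.
For (1) we rely on a presentation due to Bian and Selinger \cite{BS1}.

We do not compute $d$. In particular, the following remains open.

\smallskip

\noindent {\it Question: Can one take $d = 0$ for Clifford+T?}

\smallskip

\noindent Our proof gives a positive answer if the finite group
$H_2({\rm SU}_N(\Z[\frac12, e^{i\pi/4}]))$ has odd order for some
$N \ge 2^{11}$.

\bigskip

\noindent {\bf Overview:} Section 2 defines the circuit groups and studies the
matrix groups that contain them. These have presentations in which each
relation involves few basis vectors. Section 3 proves the negative part of
(3). Section 4 passes from relations on few {\em basis vectors} to relations
on few {\em wires}; the commutation test is in subsection 4.1.

\bigskip

\noindent {\bf Summary of notations:}

\smallskip

\noindent -- $[n] = \{1, \ldots, n\}$, \ and $\zeta = e^{i\pi/4}$;

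\noindent -- $G_J$, \ the group of matrices of the circuits on the set of
wires $J$; \ $G_n = G_{[n]}$;

\noindent -- $U_N$, \ the group of $N \times N$ matrices attached to a gate
set;

\noindent -- $\Gamma_N$, \ the matrices of determinant $1$ in $U_N$;

\noindent -- $U_A$, $\Gamma_A$, \ the subgroups that equal the identity
outside the rows and columns in $A$;

\noindent -- $H_2(G)$, \ the Schur multiplier $H_2(G; \Z)$.

\section{Definition of the circuit groups}

\subsection{Circuits and equations}

A {\em gate set} is a finite set of unitary matrices of finite order, each
acting on some number of qubits. A {\em circuit} on a finite set of wires $J$
is a word whose letters are gates, each placed on a tuple of distinct wires of
$J$. Its matrix is the product of the placed gates; the rows and columns are
indexed by $\{0,1\}^J$. For $J \subseteq J'$ we embed $G_J$ in $G_{J'}$ by
tensoring with the identity.

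\begin{defn} {\bf (equational theory).}
An {\em equation of width} $k$ is a pair of circuits on $[k]$ with the same
matrix. It is applied to a circuit by renaming the $k$ wires injectively, and
replacing an occurrence of one side by the other side.

A set of equations is {\em complete with $d$ borrowed wires} iff for all $n$,
any two circuits on $[n]$ with the same matrix are connected by such
replacements, through circuits on $[n+d]$. It is {\em complete} iff this holds
with $d = 0$.
\end{defn}
Nothing is assumed about the state of a borrowed wire. In the literature
circuits are often morphisms of a monoidal category, with wire crossings. The
structural laws of that formalism amount to finitely many equations, and a
crossing is a product of three controlled-{\sc not} gates. So the choice of
formalism does not affect Theorem \ref{MAIN}.

We write $\gt{X}, \gt{CX}, \gt{CCX}$ for {\sc not} with zero, one or two
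controls, and
\[ \gt{H} = \frac{1}{\sqrt2}\begin{pmatrix} 1 & 1 \\ 1 & -1 \end{pmatrix},
\quad \gt{K} = \zeta^{-1}\gt{H}, \quad \gt{T} = {\rm diag}(1,\zeta), \quad
\gt{S} = \gt{T}^2, \quad \gt{CS} = {\rm diag}(1,1,1,i). \]
One has $(\gt{HS})^3 = \zeta I$. The three gate sets, and the matrix groups
that we attach to them, are the following.

\begin{center}
\begin{tabular}{l|l|l}
name & gates & $U_N$ \\ \hline
Toffoli & $\gt{X}, \gt{CX}, \gt{CCX}$ & permutation matrices \\
Clifford+CS & $\gt{X}, \gt{CX}, \gt{K}, \gt{S}, \gt{CS}$ &
  unitary matrices over $\Z[\frac12, i]$ \\
Clifford+T & $\gt{X}, \gt{CX}, \gt{H}, \gt{T}$ &
  unitary matrices over $\Z[\frac12, \zeta]$
\end{tabular}
\end{center}
The use of $\gt{K}$ follows \cite{BS3}. To have $\gt{H}$ as well, one adjoins
a central scalar $\zeta$ whose square is the scalar $i = \gt{K}^{-2}$. This
costs finitely many equations.

We use the following known facts, from \cite{SPMH} for Toffoli, \cite{AGR,
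BS1} for Clifford+CS, and \cite{GS} for Clifford+T.

\smallskip

\noindent (F1) $U_N$ is generated by the $U_A$ with $|A| \le 2$. In the two
quantum cases it is generated by the transpositions, the diagonal matrices,
and the $2 \times 2$ blocks $\gt{K}$, respectively $\gt{H}$. In these cases
$U_N$ is transitive on the unit vectors over the ring. The diagonal entries of
its diagonal matrices are the powers of $i$, respectively $\zeta$.

\noindent (F2) $G_n = \Gamma_{2^n}$ for all $n \ge 4$.

\noindent (F3) $G_n$ is finitely presented for all $n$.

\smallskip

\noindent For Toffoli, (F3) is trivial. In the quantum cases $U_N$ is
$S$-arithmetic, hence finitely presented \cite{BorelSerre}, and this gives (F3)
for $n \ge 4$. For Clifford+T and $n \le 3$, $G_n$ has finite index in
$U_{2^n}$ \cite{GS}. For Clifford+CS the case $n = 3$ is \cite{BS3}; by the
next lemma $G_1$ is finite, and $\gt{CS}$ and its conjugates generate
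$G_2 = U_4$.

\begin{lem} \label{G8}
For Clifford+CS let $t = \gt{S}$ and $s = \gt{K S K}^{-1}$. Then
$U_2 = \langle s, t \mid sts = tst, \ t^4 = 1 \rangle$.
\end{lem}
{\sc Proof.} We have $sts = tst = \zeta \gt{H}$, whose square is $iI$. So
$\langle s,t \rangle$ contains $\gt{K}$ and
$\gt{X} = \gt{K S}^2 \gt{K}^{-1}$, and it equals $U_2$ by (F1). The presented
group has order $96$ \cite{Coxeter}. On the other hand $|U_2| \ge 96$, since
there are at least $8 + 16$ unit vectors and the stabilizer of $e_1$ has order
$4$. \ \ \ $\Box$

\begin{lem} \label{perfect}
In all three cases $\Gamma_N$ is perfect for $N \ge 8$.
\end{lem}
{\sc Proof.} For Toffoli, $\Gamma_N$ is the alternating group. In the quantum
cases the abelianization of $U_N$ is generated by ${\rm diag}(i,1,\ldots,1)$,
respectively ${\rm diag}(\zeta,1,\ldots,1)$. This follows from Lemma \ref{G8},
respectively from $\gt{X} = \gt{H T}^4 \gt{H}$, $\gt{H}^2 = I$ and
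$(\gt{HS})^3 = \zeta I$. Hence $[U_N, U_N] = \Gamma_N$.

Let $g, h$ be supported on two indices each. Choose conjugates $g', h'$ whose
supports are disjoint from each other and from those of $g$ and $h$. Then
$[g,h] = [g g'^{-1}, h h'^{-1}] \in [\Gamma_N, \Gamma_N]$. So
$U_N/[\Gamma_N,\Gamma_N]$ is abelian. \ \ \ $\Box$

\subsection{Relations on few basis vectors}

Bian and Selinger \cite{BS1} proved the following. The group
$U_N(\Z[\frac12,i])$ is generated by the matrices $i_{[j]}$, $\gt{X}_{[j,k]}$,
$\gt{K}_{[j,k]}$ (the indicated block, placed on the indicated indices), and it
has defining relations of four kinds:

\smallskip

\noindent (R1) relations among the generators supported in one set $\{j,k\}$;

\noindent (R2) generators with disjoint supports commute;

\noindent (R3) conjugation by $\gt{X}_{[j,k]}$ renames the indices of a
generator;

\noindent (R4) $\gt{K}_{[j,k]}\gt{K}_{[l,m]}$ commutes with
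$\gt{K}_{[j,l]}\gt{K}_{[k,m]}$.

\smallskip

\noindent For $\Z[\frac12,\zeta]$ we obtain a less explicit substitute from
the arithmetic of quadratic forms.

\begin{lem} \label{neighbor}
Let $R = \Z[\frac12,\zeta]$ and $N \ge 9$. Any four unit vectors of $R^N$ are
orthogonal to a common unit vector of $R^N$.
\end{lem}
{\sc Proof.} Let $D = \Z[1/\sqrt2]$, so $R = D \oplus Di$. Identify $R^N$ with
$D^{2N}$, carrying the sum of squares. Hermitian orthogonality to $u$ is
euclidean orthogonality to $u$ and $iu$. So the common orthogonal complement
$M$ of the four vectors is a direct summand of $D^{2N}$, of corank $\le 8$.
We must show that $M$ represents $1$.

We use strong approximation in the following form \cite[104:3]{OMeara}. Let
$M$ be a lattice over a ring of $S$-integers, in a nondegenerate quadratic
space $V$ of dimension $\ge 4$ that is isotropic at some place of $S$. If $V$
represents $a \ne 0$, and so does the completion of $M$ at every prime outside
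$S$, then $M$ represents $a$.

Our $V$ is a space over $\mathbb{Q}(\sqrt2)$ of dimension $\ge 10$, positive
definite at both real places. So it is isotropic at the dyadic place, and it
represents $1$ by the Hasse-Minkowski theorem. Modulo an odd prime, $M$ becomes
a subspace of codimension $\le 8$ in a nondegenerate space of dimension $2N$.
Its radical then has dimension $\le 8$, so it contains a nondegenerate subspace
of dimension $2N - 16 \ge 2$. This subspace represents $1$, and the
representation lifts by Hensel's lemma. \ \ \ $\Box$

\medskip

A family of homomorphisms $f_A$, defined on subgroups $U_A$ or $\Gamma_A$ and
with a common target, is {\em compatible} iff $f_{A'}$ extends $f_A$ whenever
$A \subseteq A'$.

\begin{lem} \label{localU}
In all three cases, every compatible family $f_A: U_A \to L$, indexed by the
sets $A \subseteq [N]$ with $|A| \le 8$, extends to a homomorphism
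$U_N \to L$.
\end{lem}
{\sc Proof.} By (F1) it is enough to find a homomorphism that agrees with
$f_A$ for $|A| \le 2$. For Toffoli, use the presentation of the symmetric
group by all transpositions, with the relations that say they are involutions
and describe how they conjugate each other. For Clifford+CS use (R1)--(R4).
Each of these relations involves at most four indices.

For Clifford+T we use induction on $N$, the cases $N \le 8$ being trivial. Let
$N \ge 9$. Consider the graph whose vertices are the unit vectors, two of them
being adjacent iff they are orthogonal. By Lemma \ref{neighbor} it is
connected, and it becomes simply connected when its triangles are filled in.
Indeed, a common neighbor of four consecutive vertices shortens any loop of
length $\ge 5$, and cones off any shorter loop.

By (F1), $U_N$ is transitive on the vertices, the ordered edges and the
ordered triangles. Let $\tau$ and $\rho$ be the transpositions $(1\ 2)$ and
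$(2\ 3)$. The stabilizer of $e_1$ is $U_{\{2,\ldots,N\}}$, and that of the edge
$\{e_1,e_2\}$ is $U_{\{3,\ldots,N\}} \times \langle\tau\rangle$. The amalgam of
these two groups over $U_{\{3,\ldots,N\}}$ maps onto $U_N$. The kernel is the
fundamental group of the graph, so it is normally generated by the element
$(\tau\rho)^3$ that corresponds to the triangle $e_1e_2e_3$ (see \cite{Brown}).
Thus
\[ U_N \ = \ \langle\, U_{\{2,\ldots,N\}},\ \tau \ \mid \ \tau^2 = 1, \ \
(\tau\rho)^3 = 1, \ \ [\tau, U_{\{3,\ldots,N\}}] = 1 \,\rangle. \]

By induction the $f_A$ with $1 \notin A$ extend to $U_{\{2,\ldots,N\}}$. Send
$\tau$ to $f_{\{1,2\}}(\tau)$. The three relations are preserved, since the
last one can be checked on generators supported on two indices. We obtain
$f: U_N \to L$. It agrees with the family on
$(1\ j) = (2\ j)\,\tau\,(2\ j)$ for $j > 2$. Hence it does so on
$U_{\{1,j\}} = (1\ k)\,U_{\{k,j\}}\,(1\ k)$, where $k \notin \{1,j\}$.
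\ \ \ $\Box$

\begin{lem} \label{localGamma}
In all three cases $\Gamma_N$ is generated by the $\Gamma_A$ with $|A| \le 4$.
For every compatible family $f_A: \Gamma_A \to L$ with $|A| \le 10$, there is
a homomorphism $\Gamma_N \to L$ that agrees with $f_A$ whenever $|A| \le 8$.
\end{lem}
{\sc Proof.} Let $C$ be generated by $(1\ 2)$ in the Toffoli case, and let it
be $U_{\{1\}}$ otherwise. Then $U_A = \Gamma_A \rtimes C$ whenever
$\{1,2\} \subseteq A$. The $\Gamma_A$ with $\{1,2\} \subseteq A$ and
$|A| \le 4$ generate a subgroup that is normalized by $C$. By (F1) this
subgroup and $C$ generate $U_N$, so the subgroup is $\Gamma_N$.

Let $P$ be the colimit of the $\Gamma_A$ with $\{1,2\} \subseteq A$ and
$|A| \le 10$. The group $C$ acts on $P$. For $|A| \le 8$, the maps
$U_A \subseteq \Gamma_{A \cup \{1,2\}} \rtimes C \to P \rtimes C$ are
compatible. By Lemma \ref{localU} they extend to
$\theta: U_N \to P \rtimes C$. This map commutes with the projections to $C$,
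because it does so on generators. Hence $\theta(\Gamma_N) \subseteq P$. Compose
$\theta$ with the homomorphism $P \to L$ given by the $f_A$. \ \ \ $\Box$

\subsection{Schur multipliers}

\begin{pro} \label{schur}
Let $N \ge 8$.

\noindent {\rm (1)} For Toffoli, $H_2(\Gamma_N)$ has order $2$.

\noindent {\rm (2)} For Clifford+CS, $H_2(\Gamma_N) = 0$ if $N$ is odd.

\noindent {\rm (3)} For Clifford+T, $H_2(\Gamma_N)$ is finite.
\end{pro}
{\sc Proof.} (1) is Schur's theorem \cite{Schur}.

\smallskip

(2) For odd $N$ we have $U_N = \Gamma_N \times \langle iI \rangle$, so it is
enough to prove $H_2(U_N) = 0$. Equivalently, we show that every central
extension $\widetilde U$ of $U_N$ by $\mathbb{C}^\times$ splits. We call the
conjugates of $t_1 = i_{[1]}$ {\em reflections}. By Lemma \ref{G8}, each
$U_{\{j,k\}}$ is generated by reflections.

First, the extension splits over $U_{\{1,2\}}$. Indeed, $t$ has a lift of
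order $4$, and then a lift of $s$ can be rescaled so that the braid relation
holds. Therefore lifts of $t_1$ and $t_2 = i_{[2]}$ commute.

Fix a lift $\tilde t_1$ of order $4$. Taking the commutator of a lift with
$\tilde t_1$ defines a homomorphism to $\mathbb{C}^\times$ on the centralizer
$U_{\{1\}} \times U_{\{2,\ldots,N\}}$ of $t_1$. This centralizer is generated
by $t_1$ and the conjugates of $t_2$ inside it, so the homomorphism is trivial.
Hence conjugating $\tilde t_1$ gives every reflection a well defined
{\em preferred lift}. Preferred lifts are permuted by conjugation. In
particular, commuting reflections have commuting preferred lifts.

The braid relation says that $st$ conjugates $s$ to $t$, so it holds for the
preferred lifts. By Lemma \ref{G8} we obtain a splitting over each
$U_{\{j,k\}}$. It sends every reflection of $U_{\{j,k\}}$ to its preferred
lift, since these reflections are conjugate in $U_{\{j,k\}}$. These splittings
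provide lifts of all the generators, and the lifts satisfy (R1), (R2) and (R3).

In (R4) the two elements are $\gt{K} \otimes I$ and $I \otimes \gt{K}$, on the
span of four basis vectors. The commutator of lifts is a map
$(U_2 \otimes I) \times (I \otimes U_2) \to \mathbb{C}^\times$ that is
multiplicative in each variable. Since $U_2$ is generated by conjugates of
$t$, this map is determined by its value on $(t \otimes I,\, I \otimes t)$.
These two matrices are products of diagonal reflections, so their lifts
commute. Thus (R4) holds as well, and the extension splits.

\smallskip

(3) The group $\Gamma_N$ is an $S$-arithmetic subgroup of the special unitary
group of the standard hermitian form for
$\mathbb{Q}(\zeta)/\mathbb{Q}(\sqrt2)$. This algebraic group is compact at
both real places. So $\Gamma_N$ is discrete and cocompact in its group of
points over $\mathbb{Q}_2(\sqrt2)$. The latter has rank $\ge (N-2)/2 \ge 3$,
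since a $p$-adic hermitian form in three variables is isotropic.

By the theorem of Garland and Casselman \cite{Casselman}, a discrete cocompact
subgroup of a simply connected almost simple $p$-adic group of rank $\ell$ has
no real cohomology in the degrees $1, \ldots, \ell-1$. So $H_2(\Gamma_N)$ is a
torsion group. It is finitely generated because $\Gamma_N$ is finitely
presented. \ \ \ $\Box$

\section{Toffoli circuits have no finite complete theory}

\begin{pro} \label{spin}
Consider a set of real gates, each on at most $r$ wires, that contains
$\gt{X}$, $\gt{CX}$ and $\gt{CCX}$. For every $n \ge r+3$ there is a circuit on
$[n]$ whose matrix is the identity, and that cannot be transformed into the
empty circuit on $[n]$ by equations of width $\le n-2$.
\end{pro}
{\sc Proof.} For $J \subseteq [n]$ let ${\rm SO}_J$ be the special orthogonal
group on the basis $\{0,1\}^J$. If $|J| \le n-1$, the embedding
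${\rm SO}_J \to {\rm SO}(2^n)$ is the sum of an even number of copies of the
standard representation. So it induces the zero map to
$\pi_1({\rm SO}(2^n)) = \Z/2$. Since ${\rm SO}_J$ is connected, the embedding
has a unique lift to a continuous homomorphism
$\lambda_J: {\rm SO}_J \to {\rm Spin}(2^n)$. By uniqueness, $\lambda_{J'}$
extends $\lambda_J$ when $J \subseteq J'$.

Let $g$ be a gate placed on the wires $J_0$. Then $g \in {\rm SO}_J$ whenever
$J \supsetneq J_0$. The element $\lambda_J(g)$ is the same for all such $J$
with $|J| \le n-1$. Indeed, it equals $\lambda_{J_0 \cup \{a\}}(g)$ for each
$a \in J \minus J_0$, and any two sets $J_0 \cup \{a\}$, $J_0 \cup \{a'\}$ lie
in a set of size $\le r+2 \le n-1$. Call this element $\lambda(g)$, and extend
$\lambda$ multiplicatively to the circuits on $[n]$.

Suppose an equation is applied on at most $n-2$ wires. Let $J$ consist of
these wires and one more. Then $\lambda$ agrees with $\lambda_J$ on both sides
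of the equation. So $\lambda$ is invariant under the equation.

By (F2) there is a circuit $c$ that computes a product of two disjoint
transpositions of $\{0,1\}^n$. Its matrix is an involution whose
$(-1)$-eigenspace has an orthonormal basis $u, v$. So $\lambda(c) = \pm uv$ in
the Clifford algebra, and $\lambda(cc) = (uv)^2 = -1$. Hence $cc$ is the
required circuit. \ \ \ $\Box$

\section{Completeness of the equations on 17 wires}

In this section we fix one of the three gate sets, and $n \ge 17$. Let
$\widehat G_n$ be the group generated by the gates placed on $[n]$, subject to
all equations of width $\le 17$. Let $Z_n$ be the kernel of
$\widehat G_n \to G_n$.

For $|J| \le 17$, every $g \in G_J$ has a lift $\hat g \in \widehat G_n$,
given by any circuit on $J$ with matrix $g$. The map $g \mapsto \hat g$ is a
homomorphism on $G_J$, and it is unchanged when $J$ is enlarged within the
bound $17$. So every identity that takes place on at most $17$ wires holds
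between the lifts.

\medskip

\noindent {\bf Outline:}

\noindent 1. Gates on a small set of target wires, controlled by all the other
wires, are well defined in $\widehat G_n$ up to central elements (subsection
4.1).

\noindent 2. An affine change of variables moves any ten basis vectors into a
small subcube. So Lemma \ref{localGamma} applies, and $Z_n$ is central
(subsection 4.2).

\noindent 3. The group $Z_n$ is a quotient of a fixed Schur multiplier, and an
extra wire multiplies it by $2$ (subsection 4.3).

\subsection{The commutation test for controlled gates}

Let $W \subseteq [n]$ with $9 \le |W| \le 14$. The wires outside $W$ are the
{\em control wires}, and $Y = \{0,1\}^{[n] \minus W}$ is their set of values.
For $\gamma \in G_W$ and $F \subseteq Y$, let $\gamma^F$ be the matrix that
applies $\gamma$ to $W$ when the control wires have a value in $F$, and that
acts as the identity otherwise. These matrices generate a subgroup
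$B_W \cong (G_W)^Y$ of $G_n$.

If $F$ depends on at most three control wires then $\gamma^F$ belongs to some
$G_J$ with $|J| \le 17$, by (F2). We denote its lift by $\hat\gamma^F$. Let
$E_W$ be the subgroup of $\widehat G_n$ generated by the $\hat\gamma^F$ for
which $F$ depends on at most {\em one} control wire. Let $Z_W = E_W \cap Z_n$.

\begin{lem} \label{test} {\bf (commutation test).}
The group $E_W$ is perfect, it maps onto $B_W$, and $Z_W$ is central in $E_W$.
\end{lem}
{\sc Proof.} The group $G_W$ is perfect by (F2) and Lemma \ref{perfect}. So is
$E_W$, which is generated by homomorphic images of $G_W$. The identity
\[ [\alpha^F, \beta^{F'}] \ = \ [\alpha,\beta]^{F \cap F'} \]
and perfectness show that $E_W$ maps onto $B_W$. They also show that $E_W$
contains $\hat\gamma^F$ whenever $F$ depends on two control wires.

For a control wire $l$ and $b \in \{0,1\}$, let $N_{l,b} \le E_W$ be generated
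by the $\hat\gamma^F$ such that $F \subseteq \{x_l = b\}$, and $F$ depends only
on $l$ and at most one other wire. These subgroups have two properties.

\smallskip

\noindent (a) {\it $N_{l,0}$ and $N_{l,1}$ commute elementwise.} Indeed, the
matrices of a generator of each commute, and together they involve at most
$|W| + 3 \le 17$ wires.

\noindent (b) $E_W = N_{l,0} N_{l,1}$. Indeed, a generator $\hat\gamma^F$ of
$E_W$ is the product of $\hat\gamma^{F \cap \{x_l = 0\}}$ and
$\hat\gamma^{F \cap \{x_l = 1\}}$.

\smallskip

\noindent By (a) and (b), each $N_{l,b}$ is normal in $E_W$. For $y \in Y$ put
\[ E_y = \bigcap_l N_{l,\,y_l}, \qquad M_y = \prod_l N_{l,\,1-y_l}. \]
By (a), $E_y$ commutes with $M_y$.

The $E_y$ generate $E_W$. To see this, number the control wires
$l_1, \ldots, l_m$. Since $E_W$ is perfect, it equals the iterated commutator
$[E_W, E_W, \ldots, E_W]$ with $m$ entries. Replace the $j$th entry by
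$N_{l_j,0}N_{l_j,1}$. Commutators distribute over products of normal
subgroups. So $E_W$ is the product over $y \in Y$ of the groups
$[N_{l_1,y_{l_1}}, \ldots, N_{l_m,y_{l_m}}]$, and each of these lies in the
corresponding $E_y$.

Next, $Z_W \subseteq M_y$ for every $y$. Modulo $M_y$, a generator
$\hat\gamma^F$ equals the uncontrolled element $\hat\gamma$ if $y \in F$, and
it equals $1$ otherwise. So any $z \in Z_W$ can be written $z = \hat\gamma\mu$
with $\gamma \in G_W$ and $\mu \in M_y$. The matrix of $\mu$ acts trivially when
the control wires have the value $y$. Since the matrix of $z$ is the identity,
$\gamma = 1$.

Thus $Z_W$ commutes with every $E_y$, hence with $E_W$. \ \ \ $\Box$

\begin{lem} \label{central}
If $W \subseteq W'$ and $9 \le |W| \le |W'| \le 14$, then
$E_W \subseteq E_{W'}$. If $9 \le |W| \le 11$, then $Z_W$ is central in
$\widehat G_n$.
\end{lem}
{\sc Proof.} A generator of $E_W$ is the lift of an element of $G_{W'}$, with
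one control if its control wire is outside $W'$, and with no control
otherwise. This gives the inclusion. Now let $|W| \le 11$, let $g$ be a placed
gate, and let $W'$ be the union of $W$ and the wires of $g$. Then $|W'| \le 14$,
$g \in E_{W'}$ and $Z_W \subseteq Z_{W'}$. Apply Lemma \ref{test} to $W'$.
\ \ \ $\Box$

\subsection{Reduction to relations on few basis vectors}

\begin{pro} \label{kernel}
The group $Z_n$ is generated by the $Z_W$ with $|W| = 11$. In particular, it is
central in $\widehat G_n$.
\end{pro}
{\sc Proof.} Let $\overline G$ be the quotient of $\widehat G_n$ by the central
subgroup that these $Z_W$ generate. We construct a surjective section $\psi$ of
the map $\overline G \to G_n$. That map is then an isomorphism.

By Lemmas \ref{test} and \ref{central}, for $9 \le |W| \le 11$ there is a
section $\varphi_W: B_W \to \overline G$, whose image is the image of $E_W$.
Moreover, $\varphi_{W'}$ extends $\varphi_W$ when $W \subseteq W'$.

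The gates $\gt{X}$ and $\gt{CX}$ generate the affine group
${\rm AGL}_n(\mathbb{F}_2) \le G_n$. Its linear part is presented by the
Steinberg relations among the gates $\gt{CX}$ \cite[\S 9]{Milnor}. These
relations, and the ones that describe the semidirect product with the
translations, have width $\le 4$. So we also have a section
$\alpha: {\rm AGL}_n(\mathbb{F}_2) \to \overline G$, which sends each gate to
itself.

Let $|W| = 9$ and $h \in B_W$. Let $g$ be a gate $\gt{X}$, a gate $\gt{CX}$, or
a swap of two wires, and let $W'$ be the union of $W$ and the wires of $g$.
Both $g$ and $h$ lie in $B_{W'}$, and $\alpha(g) = \varphi_{W'}(g)$. Hence
\[ \alpha(g)\,\varphi_W(h)\,\alpha(g)^{-1} \ = \ \varphi_{W'}(ghg^{-1}).
\tag{$*$} \]

\noindent {\it Definition of $\psi$ on small supports.} By (F2), $G_n$ is the
group $\Gamma_{2^n}$ on the index set $\mathbb{F}_2^n$. Let $Q_0$ be the
subcube $\{x : x_l = 0$ for $l > 9\}$, and write $\varphi = \varphi_{[9]}$. Note
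that $\Gamma_{Q_0} \subseteq B_{[9]}$.

Let $A \subseteq \mathbb{F}_2^n$ be non-empty with $|A| \le 10$. Its affine span
has dimension $p \le 9$. So some $a \in {\rm AGL}_n(\mathbb{F}_2)$ maps $A$ into
$Q_0$. For $\gamma \in \Gamma_A$ we define
\[ \psi_A(\gamma) \ = \ \alpha(a)^{-1}\,\varphi(a\gamma a^{-1})\,\alpha(a). \]

We claim that $\psi_A$ does not depend on $a$. Let $a'$ be another choice. If
$b$ is an affine map of the first nine wires, then $\alpha(b) = \varphi(b)$. So
we may replace $a$ by $ba$, and similarly for $a'$. Thus we can assume that $a$
and $a'$ agree on the span of $A$, and map it onto
$P = \{x : x_l = 0$ for $l > p\}$.

Then $a'a^{-1}$ is a linear map that fixes $P$ pointwise. So it is a product of
gates $\gt{CX}$ whose control wire is $> p$. Each such gate $g$ fixes $P$
pointwise, hence it commutes with $a\gamma a^{-1} \in \Gamma_P$. By $(*)$,
$\alpha(g)$ commutes with $\varphi(a\gamma a^{-1})$. This proves the claim.

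\smallskip

\noindent {\it Extension of $\psi$.} By the claim, the family $(\psi_A)$ is
compatible. Lemma \ref{localGamma} gives a homomorphism
$\psi: G_n \to \overline G$ that agrees with $\psi_A$ for $|A| \le 8$. The
following properties hold on each $\Gamma_A$ with $|A| \le 4$ (with
$A \subseteq Q_0$ for the third one). So by the same lemma they hold in
general:

\smallskip

$\bullet$ \ $\psi$ is a section;

$\bullet$ \ $\psi(a\gamma a^{-1}) = \alpha(a)\,\psi(\gamma)\,\alpha(a)^{-1}$
for all affine $a$;

$\bullet$ \ $\psi = \varphi$ on $\Gamma_{Q_0}$.

\smallskip

\noindent {\it Surjectivity of $\psi$.} Let $|W| = 9$, and let $Q$ be a subcube
obtained by fixing the values of the wires outside $W$. It can be reached from
$Q_0$ by swaps and gates $\gt{X}$, passing only through subcubes of this kind.
By $(*)$ and the last two properties, $\psi = \varphi_W$ on $\Gamma_Q$. Since
$B_W$ is the product of these groups $\Gamma_Q$, we have $\psi = \varphi_W$ on
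$B_W$. Every placed gate belongs to $G_W \subseteq B_W$ for some $W$ of size
$9$, and $\varphi_W$ sends it to the corresponding generator of $\overline G$.
So $\psi$ is onto. \ \ \ $\Box$

\subsection{The kernel, and borrowed wires}

A central extension $\widehat G \to G$ with kernel $Z$ determines a
homomorphism $H_2(G) \to Z$, natural for maps of extensions. It is onto if
$\widehat G$ is perfect, and it is zero if the extension splits.

Let $\Gamma = \Gamma_{2^{11}}$. Embed $\Gamma$ in $G_n$ as $\Gamma_Q$, where $Q$
is a subcube of dimension $11$. By Proposition \ref{kernel} we obtain a map
\[ j_n: \ H_2(\Gamma) \longrightarrow H_2(G_n) \longrightarrow Z_n. \]
It does not depend on $Q$ or on the order of its wires, because the embeddings
are conjugate under ${\rm AGL}_n(\mathbb{F}_2) \le G_n$. Let
$\iota: \widehat G_n \to \widehat G_{n+1}$ be the homomorphism that adds an
idle wire. We write $Z_n$ additively.

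\begin{pro} \label{double}
The map $j_n$ is onto, \ $2^{n-11} j_n = 0$, \ and \
$\iota \circ j_n = 2\, j_{n+1}$.
\end{pro}
{\sc Proof.} Let $|W| = 11$. The group $B_W$ is a direct product of $2^{n-11}$
copies of the perfect group $\Gamma$. By the K\"unneth formula, $H_2(B_W)$ is
the direct sum of $2^{n-11}$ copies of $H_2(\Gamma)$. Each copy is mapped to
$Z_n$ by $j_n$. Since $E_W$ is a perfect central extension of $B_W$, the image
of $H_2(B_W)$ is $Z_W$. So $j_n$ is onto, by Proposition \ref{kernel}.

The subgroup $G_W \le B_W$ is the diagonal copy of $\Gamma$. So the induced map
$H_2(G_W) \to Z_n$ is $2^{n-11} j_n$. This map is zero, because $G_W$ lifts to
$\widehat G_n$.

Adding an idle wire embeds $\Gamma_Q$ diagonally in
$\Gamma_{Q \times \{0\}} \times \Gamma_{Q \times \{1\}}$. By naturality,
$\iota \circ j_n = 2\,j_{n+1}$. \ \ \ $\Box$

\bigskip

\noindent {\bf Proof of Theorem \ref{MAIN}:}

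\smallskip

For each $k \le 17$ choose a finite presentation of $G_k$ on the placed gates,
by (F3). Include the relations that give the orders of the gates, so that all
relations can be written without inverses. Let $\cal E$ be the resulting finite
set of equations. It is complete for circuits on at most $17$ wires. For
$n \ge 17$, two circuits on $[n]$ are connected by $\cal E$ iff they are equal
in $\widehat G_n$. So $\cal E$ is complete with $d$ borrowed wires as soon as
$\iota^d(Z_n) = 0$ for all $n \ge 17$.

\smallskip

(1) For Clifford+CS, the map $j_n$ factors through $H_2(\Gamma_N)$ with
$N = 2^{11}+1$. This group is zero by Proposition \ref{schur}(2). Since $j_n$
is onto, $Z_n = 0$.

\smallskip

(2) For Clifford+T, $H_2(\Gamma)$ is finite by Proposition \ref{schur}(3). Let
$2^d$ be the exponent of its Sylow $2$-subgroup. By Proposition \ref{double},
every $Z_n$ is a $2$-group and a quotient of $H_2(\Gamma)$. So $2^d Z_n = 0$ for
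all $n \ge 17$, and $\iota^d(Z_n) = 2^d Z_{n+d} = 0$.

\smallskip

(3) A finite set of equations has bounded width, so the negative statement
follows from Proposition \ref{spin}. For Toffoli, $H_2(\Gamma)$ has order $2$,
so the argument in (2) applies with $d = 1$. \ \ \ $\Box$

\bigskip

\noindent {\bf Remark on the Toffoli case:} For $n \ge 19$, Proposition
\ref{spin} shows that $Z_n \ne 0$. So $Z_n$ has order $2$, and the perfect
group $\widehat G_n$ is the Schur double cover of the alternating group of
$\{0,1\}^n$. Thus on each such number of wires a single identity is missing,
and the circuit $cc$ of Proposition \ref{spin} supplies it.

\bigskip

\noindent {\bf Where the gate sets differ.} The commutation test is the same
for all three gate sets, and it never gives more than centrality. A central
element that can be produced with fixed values on all the control wires is
invisible to an equation of bounded width. Such an equation leaves some wire
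idle, and so it only constrains an even number of copies of the element. For
real gates the sign of the spin cover is an element of this kind. For
Clifford+CS there is none, because the Schur multiplier vanishes. A borrowed
wire doubles every such element, which is why a bounded number of borrowed
wires is enough whenever the multiplier is finite.

\end{document}
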